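\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathsf{P}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{Conv}

\begin{document}

\title{Faces of Bruhat interval polytopes from a single chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[u,v]$ be a Bruhat interval in a finite reflection group, and let $\lambda$ be a dominant vector. The convex hull of the points $z\lambda$ with $u\le z\le v$ is called a \emph{Bruhat interval polytope}. Tsukerman and Williams proved that the faces of these polytopes are again Bruhat interval polytopes, for the symmetric group and more generally for every $G/P$.

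We give a short, self-contained proof of their theorem. A linear functional singles out one maximal chain of $[u,v]$, along which it rises, stays level, and then falls. The two ends of the level part are the endpoints of the interval that gives the maximizing face. Apart from basic properties of roots, the proof needs only the ordinary lifting property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The vertices of a face of the permutohedron form a coset of a Young subgroup, and such a coset is an interval in Bruhat order. It is therefore natural to attach a polytope to every interval. For $u\le v$ in $S_n$, Kodama and Williams \cite{KW} introduced the \emph{Bruhat interval polytope}
\[
\Q_{u,v}=\conv\{(z(1),\dots,z(n)) \mid u\le z\le v\}.
\]
Tsukerman and Williams \cite{TW} extended the definition to a partial flag variety $G/P_J$ with Weyl group $W$, by setting
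\[
\Q^J_{u,v}=\conv\{z\rho_J \mid u\le z\le v\}\qquad (u\le v,\ v\in W^J).
\]
Here $\rho_J$ is the sum of the fundamental weights fixed by $W_J$, and $W^J$ is the set of minimal-length representatives of $W/W_J$. Their main theorem states that each of these two families is closed under taking faces \cite[Theorems 4.1 and 7.13]{TW}.

For $S_n$, the proof in \cite{TW} combines a generalized lifting property, the sphericity of Bruhat intervals \cite{BW}, and the maximality property of Coxeter matroids. For $G/P$ it uses total positivity, canonical bases, folding and the moment map. (An argument of Knutson by Frobenius splitting is also mentioned there.) Caselli, D'Adderio and Marietti \cite{CDM} later found a combinatorial proof for all finite Coxeter groups, and this is the work closest to ours. They start from Dyer's theorem \cite{Dyer} that, for any reflection order, a Bruhat interval has a unique increasing maximal chain. From it they deduce that the edges of the polytope are cover relations, so that the Gelfand--Serganova theorem gives each face a least and a greatest element. To fill in the interval between these, they use a weak generalized lifting property, an analysis of length two intervals through reflection subgroups, and the connectivity of maximal chains that comes from shellability. The statement about edges was extended to infinite Coxeter groups by Barkley; see \cite[Appendix A]{BG}.

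Our aim is to show that the face can be read directly off the increasing chain. Given a functional $\omega$, we order the positive roots by their slope with respect to $\omega$. Along the increasing chain from $u$ to $v$, the functional rises until some element $x$, is constant until some element $y$, and then falls. We prove that the face maximizing $\omega$ is the polytope of $[x,y]$. One short argument shows that all maximizers lie in $[x,y]$, and \emph{the same argument applied to $-\omega$} shows that $\omega$ is constant on $[x,y]$. Coxeter matroids, generalized lifting, shellability and reflection subgroups are not needed. We do not assume Dyer's theorem either: the case we use follows from a single commutation relation, which we verify.

Several ingredients come from earlier work. The orders by slope appear in \cite[Proposition 3.1]{CDM}. The device of splicing increasing chains and then invoking uniqueness is used, for edges, in the proof of \cite[Theorem 4.4]{CDM}. Theorem \ref{th:chain} is a special case of \cite[Proposition 4.3]{Dyer}. Our proof of it encodes chains by a product of operators, as Brenti, Fomin and Postnikov do \cite{BFP}, and commutes this product with a Demazure-type operator, as Lenart and Postnikov do \cite{LP}. What we add is the identification of the whole face with the level part of one chain (Proposition \ref{prop:level}), and the shortening of the proof that results.

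Section \ref{sec:background} fixes notation, and Section \ref{sec:chains} establishes the uniqueness of increasing chains. Section \ref{sec:faces} describes the faces for regular weights, which covers the polytopes $\Q_{u,v}$. Section \ref{sec:GP} passes to all dominant weights, and hence to $G/P$.

\section{Background}\label{sec:background}

We collect here the textbook facts that we use; all of them can be found in \cite[Chapters 2 and 4]{BB}.

Let $W$ be a finite reflection group acting on a Euclidean space $V$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be its root system, chosen so that no two positive roots are proportional. We do not require $\Phi$ to be crystallographic or to span $V$. Write $s_\beta$ for the reflection in $\beta$, $S$ for the set of simple reflections, $\alpha_s$ for the simple root of $s\in S$, and $\ell$ for the length function. Each $s\in S$ permutes $\Phi^+\setminus\{\alpha_s\}$. For $z\in W$, $\beta\in\Phi^+$ and $s\in S$, the Bruhat order satisfies
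\begin{equation}\label{eq:signs}
z<s_\beta z\iff z^{-1}\beta\in\Phi^+,\qquad\qquad z<zs\iff z\alpha_s\in\Phi^+ .
\end{equation}
The cover relations are the pairs $z\lessdot s_\beta z$ with $\beta\in\Phi^+$ and $\ell(s_\beta z)=\ell(z)+1$. We call $\beta$ the \emph{label} of this cover. A \emph{chain from $u$ to $v$} always means a sequence of covers $u=z_0\lessdot\dots\lessdot z_k=v$ with $k\ge0$.

Once $s\in S$ is fixed, let $z^-$ be the shorter and $z^+$ the longer of $z$ and $zs$.

\begin{proposition}[Lifting property {\cite[Proposition 2.2.7]{BB}}]\label{prop:lift}
If $a^-\le b^+$, then $a^-\le b^-$ and $a^+\le b^+$. In particular, the maps $z\mapsto z^-$ and $z\mapsto z^+$ preserve Bruhat order.
\end{proposition}

A vector $\lambda\in V$ is \emph{dominant} if $\ip{\lambda}{\beta}\ge 0$ for all $\beta\in\Phi^+$. It is \emph{regular dominant} if all these inequalities are strict. We fix a regular dominant vector $\rho$ throughout.

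\begin{definition}
For $u\le v$ in $W$ and $\lambda$ dominant, let $\Pol_{u,v}(\lambda)=\conv\{z\lambda\mid u\le z\le v\}$.
\end{definition}

Thus $\Q^J_{u,v}=\Pol_{u,v}(\rho_J)$. For $W=S_n$, acting on $\R^n$ with positive roots $e_i-e_j$ $(i<j)$, the vector $\lambda=(-1,\dots,-n)$ is regular dominant and $z^{-1}\lambda=-(z(1),\dots,z(n))$. Since inversion is an automorphism of Bruhat order, we get
\begin{equation}\label{eq:typeA}
\Q_{u,v}=-\Pol_{u^{-1},v^{-1}}(\lambda).
\end{equation}
A \emph{face} of a polytope is the set of its points at which some functional $\ip{\omega}{\cdot}$, with $\omega\in V$, is maximal.

\section{Increasing chains in Bruhat intervals}\label{sec:chains}

This section is devoted to Theorem \ref{th:chain}, the case of Dyer's theorem on which the rest of the paper depends.

\begin{definition}
The \emph{slope} of $\beta\in\Phi^+$ with respect to $\xi\in V$ is $\sigma_\xi(\beta)=\ip{\xi}{\beta}/\ip{\rho}{\beta}$. We call $\xi$ \emph{generic} if distinct positive roots have distinct slopes; this excludes only finitely many hyperplanes. A chain is \emph{$\xi$-increasing} if the slopes of its labels strictly increase from bottom to top.
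\end{definition}

\begin{theorem}[Dyer]\label{th:chain}
If $\xi$ is generic and $u\le v$, then there is exactly one $\xi$-increasing chain from $u$ to $v$.
\end{theorem}

To prepare for the proof, list the positive roots as $\beta_1,\dots,\beta_N$ in order of increasing slope, and put
\[
R_i=\{-\beta_1,\dots,-\beta_i,\ \beta_{i+1},\dots,\beta_N\}\qquad(0\le i\le N).
\]
Fix $s\in S$ and write $\alpha=\alpha_s$. Define linear operators on the free abelian group $\Z W$ by
\[
U_iz=\begin{cases}s_{\beta_i}z&\text{if } z\lessdot s_{\beta_i}z,\\ 0&\text{otherwise,}\end{cases}
\qquad
\partial z=\begin{cases}zs&\text{if } zs<z,\\ 0&\text{otherwise,}\end{cases}
\qquad
E_iz=\begin{cases}z&\text{if } z\alpha\in R_i,\\ 0&\text{otherwise,}\end{cases}
\]
and let $D_i=\partial+E_i$.

\begin{lemma}\label{lem:commute}
For $1\le i\le N$ we have $(1+U_i)D_{i-1}=D_i(1+U_i)$.
\end{lemma}

\begin{proof}
Write $\beta=\beta_i$ and $U=U_i$. We evaluate both sides on $z\in W$.

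\textbf{Case 1}: $z\alpha=\pm\beta$. Put $a=z^-$ and $b=z^+$. Then $a\alpha=\beta$, $b\alpha=-\beta$ and $b=s_\beta a$. Hence
\[
Ua=b,\quad Ub=0,\qquad D_{i-1}a=D_{i-1}b=a,\qquad D_ia=0,\quad D_ib=a+b .
\]
So both sides send each of $a$ and $b$ to $a+b$.

\textbf{Case 2}: $z\alpha\ne\pm\beta$. Here $E_{i-1}z=E_iz$, so it suffices to prove that $UE_{i-1}z=E_iUz$ and $U\partial z=\partial Uz$.

The vector $\zeta=\xi-\sigma_\xi(\beta)\rho$ is orthogonal to $\beta$, and $\ip{\zeta}{\beta_j}$ has the sign of $j-i$. Therefore the set
\[
R_{i-1}\setminus\{\beta\}=R_i\setminus\{-\beta\}=\{\gamma\in\Phi\mid\ip{\zeta}{\gamma}>0\}
\]
is stable under $s_\beta$. It follows that $z\alpha\in R_{i-1}$ if and only if $s_\beta z\alpha\in R_i$, which is the first identity.

For the second, each side is either $s_\beta zs$ or $0$. As multiplication by $s$ changes length by one,
\begin{align*}
U\partial z\ne0&\iff \ell(s_\beta zs)=\ell(z)\ \text{ and }\ zs<s_\beta zs,\\
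\partial Uz\ne0&\iff \ell(s_\beta zs)=\ell(z)\ \text{ and }\ z<s_\beta z.
\end{align*}
Since $z^{-1}\beta\neq\pm\alpha$, the roots $sz^{-1}\beta$ and $z^{-1}\beta$ have the same sign. By \eqref{eq:signs}, the two conditions agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:chain}]
Let $Z=(1+U_N)\cdots(1+U_1)$. The coefficient $c(u,v)$ of $v$ in $Zu$ is the number of $\xi$-increasing chains from $u$ to $v$. We show that $c(u,v)=1$ for $u\le v$ by induction on $\ell(v)$, the case $v=e$ being clear.

Choose $s\in S$ with $vs<v$. Lemma \ref{lem:commute} gives $ZD_0=D_NZ$. Because $R_0=\Phi^+$, we have $D_0u=u^-$. Because $R_N=\Phi^-$, we have $D_Nz=z+zs$ if $zs<z$, and $D_Nz=0$ otherwise. Comparing the coefficients of $vs$ in $ZD_0u$ and $D_NZu$, we find
\[
c(u^-,vs)=c(u,v).
\]
By the lifting property $u^-\le v^-=vs$, so the left side is $1$ by induction.
\end{proof}

\section{Faces of Bruhat interval polytopes}\label{sec:faces}

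We now prove the face theorem for regular weights.

\begin{theorem}\label{th:regular}
Let $\lambda$ be regular dominant. Every face of $\Pol_{u,v}(\lambda)$ equals $\Pol_{x,y}(\lambda)$ for some $u\le x\le y\le v$. In particular, every face of $\Q_{u,v}$ equals $\Q_{x,y}$ for some $u\le x\le y\le v$.
\end{theorem}

We first explain how to find $x$ and $y$. Fix a generic $\eta\in V$. Given any $\omega\in V$, order the positive roots by the slope $\sigma_\omega$, breaking ties by $\sigma_\eta$. This is the order by slope for the generic vector $\omega+\varepsilon\eta$, where $\varepsilon>0$ is small. So by Theorem \ref{th:chain}, for all $a\le b$ there is exactly one chain from $a$ to $b$ whose labels increase in this order. We denote it by $\CC_\omega(a,b)$.

Call a cover with label $\beta$ \emph{rising}, \emph{level} or \emph{falling} according as $\ip{\omega}{\beta}$ is negative, zero or positive. Every chain $\CC_\omega(a,b)$ consists of a rising part, then a level part, then a falling part. Any of the three may have length zero.

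\begin{proposition}\label{prop:level}
Suppose that the level part of $\CC_\omega(u,v)$ runs from $x$ to $y$. Then, for every regular dominant $\lambda$, the set of elements of $[u,v]$ that maximize $f(z)=\ip{\omega}{z\lambda}$ is exactly $[x,y]$.
\end{proposition}

\begin{proof}
For a cover $z\lessdot s_\beta z$ we have
\[
f(s_\beta z)-f(z)=-\frac{2\ip{\lambda}{z^{-1}\beta}}{\ip{\beta}{\beta}}\,\ip{\omega}{\beta},
\]
and the fraction is positive by \eqref{eq:signs}. So $f$ goes up along rising covers, is unchanged along level ones, and goes down along falling ones. Let $F\subseteq[u,v]$ be the set of maximizers. If $a\le b$ lie in $[u,v]$, then looking at the first and last covers of $\CC_\omega(a,b)$ shows that
\begin{equation}\label{eq:ends}
\CC_\omega(a,b)\text{ has no rising cover if $a\in F$, and no falling cover if $b\in F$.}
\end{equation}

\textbf{Step 1}: \emph{$x,y\in F$ and $F\subseteq[x,y]$.} Take any $z\in F$. Let $x'$ be the top of the rising part of $\CC_\omega(u,z)$, and let $y'$ be the bottom of the falling part of $\CC_\omega(z,v)$. By \eqref{eq:ends}, the remaining covers of these two chains are level. Hence $x'\le z\le y'$ and $x',y'\in F$. By \eqref{eq:ends} again, all covers of $\CC_\omega(x',y')$ are level. Now concatenate the rising part of $\CC_\omega(u,z)$, the chain $\CC_\omega(x',y')$, and the falling part of $\CC_\omega(z,v)$. The result is an increasing chain from $u$ to $v$, so it is $\CC_\omega(u,v)$. Thus $x'=x$ and $y'=y$, as required.

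\textbf{Step 2}: \emph{$[x,y]\subseteq F$.} The orders attached to $\omega$ and $-\omega$ agree on the roots orthogonal to $\omega$, since there both are given by $\sigma_\eta$. So the level part of $\CC_\omega(u,v)$ is also the chain $\CC_{-\omega}(x,y)$, and it is entirely level for $-\omega$. Step 1, applied to $-\omega$ and the interval $[x,y]$, shows that $x$ \emph{minimizes} $f$ on $[x,y]$. Since $x\in F$, every element of $[x,y]$ lies in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:regular}]
By Proposition \ref{prop:level}, the face of $\Pol_{u,v}(\lambda)$ maximizing $\omega$ is $\Pol_{x,y}(\lambda)$. The statement about $\Q_{u,v}$ follows from \eqref{eq:typeA}.
\end{proof}

\begin{example}
Translated through \eqref{eq:typeA} with $\rho=(-1,\dots,-n)$, the rule for maximizing $\sum_i\omega_iz(i)$ on $\Q_{u,v}$ is as follows. Label the cover $z\lessdot z(ij)$ by $(ij)$, and order the transpositions by $(\omega_j-\omega_i)/(j-i)$. For $\omega=(1,0,1,1)$, one choice of tie-breaking gives the order $(12),(13),(14),(34),(24),(23)$, with slopes $-1,0,0,0,\frac12,1$. The increasing chain from $u=1243$ to $v=4231$ is
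\[
1243\overset{(12)}{\lessdot}2143\overset{(13)}{\lessdot}4123\overset{(34)}{\lessdot}4132\overset{(24)}{\lessdot}4231 .
\]
The functional takes the values $8,9,9,9,8$ along it. So the maximizing face is $\Q_{2143,4132}$, whose vertices are $2143$, $3142$, $4123$ and $4132$.
\end{example}

\section{Bruhat interval polytopes for $G/P$}\label{sec:GP}

The elements $x$ and $y$ of Proposition \ref{prop:level} do not depend on $\lambda$. This lets us move $\lambda$ onto the walls of the dominant chamber. For $J\subseteq S$, recall that $W^J=\{w\in W\mid w<ws\text{ for all }s\in J\}$.

\begin{theorem}\label{th:GP}
Let $\lambda$ be dominant and fixed by $W_J$, and let $u\le v$. Every face of $\Pol_{u,v}(\lambda)$ equals $\Pol_{a,b}(\lambda)$ for some $a\le b$ with $b\in W^J$. In particular, every face of $\Q^J_{u,v}$ is a Bruhat interval polytope $\Q^J_{a,b}$ for the same $G/P_J$.
\end{theorem}

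The theorem will follow from two lemmas.

\begin{lemma}\label{lem:singular}
Let $x$ and $y$ be as in Proposition \ref{prop:level}. For every dominant $\lambda$, the face of $\Pol_{u,v}(\lambda)$ maximizing $\omega$ is $\Pol_{x,y}(\lambda)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:level} to $\lambda+t\rho$ and let $t\to0^+$. This shows that every element of $[x,y]$ maximizes $\ip{\omega}{z\lambda}$ over $z\in[u,v]$. So the face contains $\Pol_{x,y}(\lambda)$.

Conversely, let $p\in W\lambda$ be a vertex of the face, and put $\omega'=\omega+\delta p$ with $\delta>0$. The orbit $W\lambda$ lies on a sphere about the origin, so $p$ is the only point of $\Pol_{u,v}(\lambda)$ maximizing $\omega'$. Let $m$ be an element of the level part of $\CC_{\omega'}(u,v)$. By the first paragraph applied to $\omega'$, we have $m\lambda=p$. By Proposition \ref{prop:level}, $m$ also maximizes $\ip{\omega'}{z\rho}$ over $[u,v]$. As $[u,v]$ is finite, for small $\delta$ every such maximizer also maximizes $\ip{\omega}{z\rho}$, and so lies in $[x,y]$. Hence $p=m\lambda\in\Pol_{x,y}(\lambda)$.
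\end{proof}

\begin{lemma}\label{lem:reduce}
Let $x\le y$, and suppose that $s\in S$ satisfies $s\lambda=\lambda$ and $ys<y$. Then $x^-\le ys$ and $\Pol_{x,y}(\lambda)=\Pol_{x^-,ys}(\lambda)$.
\end{lemma}

\begin{proof}
By the lifting property, $z\mapsto z^-$ maps $[x,y]$ into $[x^-,ys]$, and $z\mapsto z^+$ maps $[x^-,ys]$ into $[x^+,y]\subseteq[x,y]$. Neither map changes the point $z\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:GP}]
By Lemma \ref{lem:singular}, any face has the form $\Pol_{x,y}(\lambda)$. If $y\notin W^J$, apply Lemma \ref{lem:reduce} with some $s\in J$ such that $ys<y$. This shortens $y$ without changing the polytope, so after finitely many steps the upper endpoint lies in $W^J$. Taking $\lambda=\rho_J$ gives the last statement.
\end{proof}

We also recover the description of edges in \cite{TW,CDM}.

\begin{corollary}
Every edge of $\Pol_{u,v}(\lambda)$ joins $z\lambda$ to $z'\lambda$ for some cover $z\lessdot z'$ in $[u,v]$. In particular, every edge is parallel to a root.
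\end{corollary}

\begin{proof}
By Lemma \ref{lem:singular}, the edge is $\Pol_{x,y}(\lambda)$ for some $[x,y]\subseteq[u,v]$. A segment meets a sphere in at most two points, so $z\mapsto z\lambda$ takes exactly two values on $[x,y]$, namely the ends of the edge. The Hasse diagram of $[x,y]$ is connected, so the value changes along some cover.
\end{proof}

\end{document}
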